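\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}
\DeclareMathOperator{\infstor}{inf.stor}
\DeclareMathOperator{\lindim}{lin.dim}
\DeclareMathOperator{\signdim}{sign.dim}
\DeclareMathOperator{\cv}{cv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Smin}{S^{\otimes m}_{\min}}
\newcommand{\Smax}{S^{\otimes m}_{\max}}

\begin{document}

\title{Classical simulations of composite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\bf
The signalling dimension of a system is the number of classical messages needed to simulate it exactly. It lies between the information storability $\nu$ and the linear dimension $D$. We prove that composite systems attain both bounds asymptotically. The minimal tensor product of $m$ copies of any system has signalling dimension $\nu^{m+o(m)}$. The maximal tensor product has signalling dimension $D^{m-o(m)}$ for a class of systems that includes all quantum systems and all centrally symmetric state spaces. Thus $m$ qubits composed by the maximal rule cost $2m-o(m)$ classical bits instead of $m$. The no-hypersignalling principle therefore excludes this rule, and it also excludes box world. We also determine the signalling dimension of every quantum channel up to a logarithmic factor.
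\end{abstract}

\section*{Introduction}

A sender prepares a system in a state of her choice, and a receiver performs a fixed measurement on it. The conditional probabilities of the outcomes form a stochastic \emph{transition matrix}, with one column for each state. The \emph{signalling dimension} \cite{A} of the system is the least $n$ for which every such matrix is a convex combination of stochastic matrices with at most $n$ nonzero rows. Equivalently, $n$ classical messages and shared randomness can replace the system without error. Frenkel and Weiner \cite{FW} showed that the signalling dimension of a $d$-level quantum system is $d$. For a general probabilistic system with state space $S$, Frenkel \cite[Theorem 1.2]{F} proved that
\begin{equation}\label{frenkel}
\infstor S\le\signdim S\le\lindim S,
\end{equation}
and called for stronger general theorems. Since then, the two-dimensional case has been settled \cite{KD}, and the value for cross-polytopes has been found up to an additive 2 \cite{BF}.

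Signalling dimension was introduced in order to test rules for composing systems. The \emph{no-hypersignalling principle} \cite{A} demands that the signalling dimension of a composite be at most the product of the signalling dimensions of its parts. Quantum theory obeys it, by \cite{FW}. Every locally tomographic composition rule lies between two extremes \cite{Bar}: the \emph{minimal} tensor product, which has no entangled states, and the \emph{maximal} one, which has all that are logically possible. The test case of \cite{A} is a pair of squares. Their minimal tensor product violates the principle, having signalling dimension 5 instead of 4 \cite{A,ATB}. Their maximal tensor product, which contains the Popescu--Rohrlich box, does not violate it.

We show that for many copies the picture is reversed, and that the two extreme rules realize the two ends of \eqref{frenkel}:
\begin{align}
\lim_{m\to\infty}\left(\signdim\Smin\right)^{1/m}&=\infstor S,\label{limmin}\\
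\lim_{m\to\infty}\left(\signdim\Smax\right)^{1/m}&=\lindim S.\label{limmax}
\end{align}
Formula \eqref{limmin} holds for every $S$ (Theorem~\ref{minthm}). Formula \eqref{limmax} is the main result (Theorem~\ref{main}). It holds whenever the contact points of $S$ with its John ellipsoid satisfy a mild connectedness condition. This is the case for all quantum systems and all centrally symmetric bodies of dimension at least 2. Some resulting costs, in bits, are as follows.
\[
\begin{array}{l|ccc}
 & \text{one copy} & \text{per copy, minimal} & \text{per copy, maximal}\\ \hline
d\text{-level quantum} & \log_2 d & \log_2 d & 2\log_2 d\\
\text{square} & 1 & 1 & \log_2 3\\
\text{ball in }\R^k & 1 & 1 & \log_2(k+1)
\end{array}
\]
In particular, the Frenkel--Weiner theorem depends on the quantum rule of composition. If the parts are still quantum but are composed by the maximal rule, it fails by the largest exponential factor that \eqref{frenkel} allows. The information storability does not detect this (Proposition~\ref{stor}).

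The closest earlier results are due to Cubitt, Leung, Matthews and Winter \cite{CLMW}. They found the asymptotic cost of exactly simulating a classical channel. They also showed that one bit assisted by a sufficiently large non-signalling box can be worth arbitrarily many messages. In the present paper, the elementary system is fixed. The maximal tensor product of quantum systems has also been ruled out on different grounds, by information causality \cite{P}. John ellipsoids were used to compare norms on high tensor powers in \cite{AM}.

Section~\ref{upper} contains the upper bounds, including one for arbitrary quantum channels. Section~\ref{maxsec} reduces \eqref{limmax} to a statement about Euclidean tensors, which is proved in Section~\ref{euclid}. These two sections can be read independently of Section~\ref{upper}. Section~\ref{future} discusses what remains open.

\bigskip\noindent
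{\bf Notations and terminology.}
We write $[k]=\{1,\dots,k\}$ and $a_+=\max(a,0)$. Logarithms are natural unless a base is shown. The indicator of an event $A$ is $1(A)$, and the identity matrix is $\one$. Euclidean and Frobenius norms are denoted by $|\cdot|$.

A \emph{state space} is a convex body $S$ in a finite dimensional real affine space. The vector space $A(S)$ of affine functions on $S$ has dimension $\lindim S$, and we view $S$ as a subset of its dual. An \emph{effect} is a function in $A(S)$ that is nonnegative on $S$. A \emph{partition of unity} is a sequence of effects $e_1,\dots,e_k$ with sum 1. Together with states $\sigma_j\in S$, it gives the transition matrix $(e_i(\sigma_j))$. For $R\subseteq[k]$, put $e_R=\sum_{i\in R}e_i$. The \emph{information storability} $\infstor S$ is the largest value of $\sum_i\max_S e_i$ over partitions of unity \cite{MK}.

The \emph{minimal tensor power} $\Smin$ is the convex hull of the product states $\sigma_1\otimes\dots\otimes\sigma_m$. The \emph{maximal tensor power} $\Smax$ consists of the linear functionals on $A(S)^{\otimes m}$ that are nonnegative on all products of effects and take the value 1 at $1\otimes\dots\otimes1$. Both are state spaces of linear dimension $(\lindim S)^m$. The effects on $\Smax$ are the sums of products of effects. For quantum systems, $\Smin$ is the set of separable states, and $\Smax$ is the set of Hermitian matrices of trace 1 with nonnegative expectation in every product vector. For the square, $\Smax$ is \emph{box world}: the polytope of non-signalling correlations of $m$ parties, each having two binary measurements.

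We use the matrix Chernoff inequalities \cite[Theorem 5.1.1]{T} in the following form. Let $\Phi$ be a sum of independent random $d\times d$ Hermitian matrices, each between $0$ and $\one$. Then, for $a>0$,
\begin{align}
\PP(\lambda_{\min}(\Phi)\le a)&\le d\exp\left(a-\lambda_{\min}(\E\Phi)/2\right),\label{chlow}\\
\E\lambda_{\max}(\Phi)&\le2\lambda_{\max}(\E\Phi)+\log d.\label{chup}
\end{align}

\section{Upper bounds}\label{upper}

\subsection{Simulation by sampling}

Say that \emph{$n$ messages simulate} a partition of unity if all its transition matrices are convex combinations of stochastic matrices with at most $n$ nonzero rows. The following criterion is the one used in \cite{FW,F}.

\begin{Lemma}\label{hall}
Let $I$ be a random subset of $[k]$ with $|I|\le n$. If $\PP(I\subseteq R)\le e_R(\sigma)$ for all $R\subseteq[k]$ and $\sigma\in S$, then $n$ messages simulate $e_1,\dots,e_k$.
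\end{Lemma}

\begin{proof}
For each $\sigma$, the Supply--Demand Theorem \cite[Corollary 2.1.5]{LP} couples $I$ with a random element of $I$ that has distribution $(e_i(\sigma))$. The conditional distributions given $I$ are the columns of a matrix supported on the rows in $I$. Average these matrices over $I$.
\end{proof}

To produce $I$, we condition an independent sample on a good event. Bencze and Frenkel \cite{BF} did this for the cross-polytope.

\begin{Lemma}\label{sample}
Let $e_1,\dots,e_k$ be a partition of unity into nonzero effects. Put $c_i=\max_Se_i$ and $c=\sum c_i$. Let $Z_1,\dots,Z_n$ be independent with $\PP(Z_t=i)=c_i/c$, and put $f=\sum_te_{Z_t}/c_{Z_t}$. If $\PP(f\ge1\text{ on }S)\ge1/2$, then $n+\lceil2c\rceil$ messages simulate $e_1,\dots,e_k$.
\end{Lemma}

\begin{proof}
Let $I$ consist of $Z_1,\dots,Z_n$, conditioned on the event that $f\ge1$ on $S$, together with $n'=\lceil2c\rceil$ further independent samples. Fix $R$ and $\sigma$. Put $u=\sum_{i\notin R}c_i$ and $r=1-u/c\le e^{-u/c}$. If $u\le1/2$, then
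\[\PP(I\subseteq R)\le r^{n'}\le e^{-2u}\le1-u\le e_R(\sigma).\]
If $u>1/2$, we use $n'-1\ge c$ to get
\begin{align*}
\PP(I\subseteq R)&\le2r^{n'}\,\E\big[f(\sigma)1(Z_1,\dots,Z_n\in R)\big]=\frac{2n}c\,r^{n-1+n'}e_R(\sigma)\\
&\le\frac{2n}c\,e^{-n/(2c)-1/2}e_R(\sigma)\le4e^{-3/2}e_R(\sigma)\le e_R(\sigma).
\end{align*}
Now apply Lemma~\ref{hall}.
\end{proof}

Note that each summand of $f$ takes values in $[0,1]$ and that $\E f$ is the constant $n/c$.

\subsection{Quantum channels}

Let $\mathcal N$ be a completely positive trace-preserving map on $d\times d$ matrices. Its transition matrices are $(\tr F_i\mathcal N(\sigma_j))$, where $(F_i)$ is a POVM and the $\sigma_j$ are density matrices. They define $\signdim\mathcal N$, as in \cite{DC}. The supremum of $\sum_i\lambda_{\max}(\mathcal N^*(F_i))$ over all POVMs is the \emph{communication value} $\cv\mathcal N$ of \cite{CGDJ}.

\begin{Th}\label{channel}
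We have $\cv\mathcal N\le\signdim\mathcal N\le(2\log d+8)\cv\mathcal N$. Consequently,
\[\lim_{m\to\infty}\left(\signdim\mathcal N^{\otimes m}\right)^{1/m}=\lim_{m\to\infty}\left(\cv\mathcal N^{\otimes m}\right)^{1/m}.\]
\end{Th}

\begin{proof}
The sum of the row maxima of a matrix is a convex function, and it is at most $n$ for a stochastic matrix with $n$ nonzero rows. This gives the known lower bound.

For the upper bound, apply Lemma~\ref{sample} to the effects $\sigma\mapsto\tr\sigma\mathcal N^*(F_i)$, for which $1\le c\le\cv\mathcal N$. By \eqref{chlow}, its hypothesis holds with $n=\lceil2c\log(2ed)\rceil$, and $n+\lceil2c\rceil\le(2\log d+8)c$.

The limit on the right exists because $\cv$ is supermultiplicative and $\cv\mathcal N^{\otimes m}\le d^m$. The factor $2m\log d+8$ does not affect it.
\end{proof}

The logarithm cannot be removed, even for classical channels, because of the cross-polytope \cite{BF}. For classical $\mathcal N$, the limit formula is due to \cite{CLMW}.

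\subsection{Minimal tensor powers}

\begin{Pro}\label{stor}
If $\nu=\infstor S$, then $\infstor\Smin=\infstor\Smax=\nu^m$.
\end{Pro}

\begin{proof}
Product states and product measurements give the lower bounds. There is a state $\sigma_0$ such that $\max_Se\le\nu e(\sigma_0)$ for every effect $e$; see \cite{MK} or the proof of \cite[Proposition 1.3]{F}. It suffices to show that $\max f\le\nu^mf(\sigma_0^{\otimes m})$ for each effect $f$ on either tensor power. On $\Smin$, replace the factors of a product state by $\sigma_0$ one at a time. On $\Smax$, we may assume that $f=e_1\otimes\dots\otimes e_m$. Replacing the $e_j$ by constants one at a time gives $\max f\le\prod_j\max_Se_j$.
\end{proof}

\begin{Th}\label{minthm}
Let $\nu=\infstor S$. There is a constant $C$, depending only on $D=\lindim S$, such that
\[\nu^m\le\signdim\Smin\le Cm^2\nu^m\qquad(m\ge1).\]
\end{Th}

\begin{proof}
The lower bound follows from \eqref{frenkel} and Proposition~\ref{stor}. For the upper bound, apply Lemma~\ref{sample} on $\Smin$, where $c\le\nu^m\le D^m$, with $n=\lceil Km^2c\rceil$.

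Give the dual of $A(S)$ the norm $\sigma\mapsto\max\{|\sigma(e)|:0\le e\le1\}$. Then $S$ lies in the unit ball, so it contains a $1/(mn)$-net $P$ with at most $(3mn)^D$ points. Moving each factor of a product state to a nearest point of $P$ changes $f$ by at most 1. Hence $f\ge1$ on $\Smin$ as soon as $f\ge2$ on all products of points of $P$. By \eqref{chlow} with $d=1$, this fails with probability at most
\[(3mn)^{Dm}e^{2-Km^2/2}.\]
Since $\log(3mn)\le m(\log(6K)+3+\log D)$, this is at most $1/2$ if $K$ is large enough in terms of $D$.
\end{proof}

\section{Maximal tensor powers}\label{maxsec}

\subsection{John measurements}

Let $D=\lindim S\ge2$. Choose coordinates in which the ellipsoid of largest volume contained in $S$ is the unit ball of $\R^{D-1}$. By John's theorem \cite[Theorem 3.1]{Ball}, there are finitely many distinct unit vectors $w\in\partial S$, with positive weights $\mu(w)$, such that
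\begin{equation}\label{john}
\sum\mu(w)=1,\qquad\sum\mu(w)w=0,\qquad\sum\mu(w)ww^T=\frac{\one}{D-1}.
\end{equation}
Each function $1-\ip w\cdot$ is an effect, so the functions $\mu(w)(1-\ip w\cdot)$ form a partition of unity. We call it a \emph{John measurement}. Join $w$ and $w'$ by an edge if
\[\ip w{w'}\ne-1/(D-1).\]
We say that $S$ is \emph{well connected} if this graph is connected for some John measurement. A simplex is not well connected, since its graph has no edges between distinct points.

\begin{Pro}\label{examples}
The following state spaces are well connected.
\begin{enumerate}
\item Centrally symmetric bodies of dimension at least 2.
\item Bodies of positive dimension on which a compact connected Lie group acts affinely with a single fixed point. In particular, the set of $d\times d$ density matrices for $d\ge2$.
\end{enumerate}
\end{Pro}

\begin{proof}
The John ellipsoid is unique, so the affine symmetries of $S$ are orthogonal maps in our coordinates. They carry solutions of \eqref{john} to solutions, and an average of solutions is a solution.

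(1) Take a solution invariant under $w\mapsto-w$. Since $D\ge3$, the points $w$ and $-w$ are joined. Any $w$ is joined to at least one of $w'$ and $-w'$.

(2) Take any solution. For contact points $w$ and $w'$, the function $g\mapsto\ip w{gw'}$ is real analytic on the group and has mean zero. So it differs from $-1/(D-1)$ almost everywhere. Choose $g$ for which this holds for all pairs $w,w'$, and average the solution with its image under $g$. Every point of the first solution is joined to every point of the second. For density matrices, use conjugation by unitaries.
\end{proof}

\subsection{Exponential hypersignalling}

We can now state the main result.

\begin{Th}\label{main}
Let $S$ be well connected and $D=\lindim S$. There is a constant $C$, depending only on $S$, such that
\[D^me^{-C\log^2m}\le\signdim\Smax\le D^m\qquad(m\ge2).\]
\end{Th}

\begin{Cor}
A well connected $S$ satisfies $\signdim\Smax\le(\signdim S)^m$ for all $m$ if and only if $\signdim S=\lindim S$. This inequality fails by a factor exponential in $m$ for every quantum system of level $d\ge2$, and for every centrally symmetric body of dimension at least 2. In particular, box world violates the no-hypersignalling principle.
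\end{Cor}

\begin{proof}
The first claim follows from \eqref{frenkel} and Theorem~\ref{main}. For quantum systems, $\signdim S=d<d^2$ by \cite{FW}. A centrally symmetric body has information storability 2, so $\signdim S<\lindim S$ in dimension at least 2, by \cite[Proposition 1.3 and Theorem 1.2(2)]{F}.
\end{proof}

The lower bound in Theorem~\ref{main} comes from a game. The sender is given a list of $n$ forbidden outcomes, and the receiver must avoid all of them. We shall construct a measurement with which the composite system always wins. With $n$ classical messages this is impossible, because the list may contain every outcome that the receiver is able to decode.

A \emph{unit product vector} in $(\R^D)^{\otimes m}$ is a tensor product of $m$ unit vectors. Write
\[\|V\|=\max\{\ip Vy:y\text{ is a unit product vector}\}\]
for the injective norm. The construction rests on the following theorem.

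\begin{Th}\label{norming}
Let $D\ge2$. Let $\mathcal A$ be a finite set of unit vectors in $\R^D$, lying in an affine hyperplane that misses the origin. Suppose that $\mathcal A$ cannot be split into two nonempty mutually orthogonal parts. Let $\mu$ be a probability distribution with support $\mathcal A$ and $\sum_a\mu(a)aa^T=\one/D$. Put $o=\sum_a\mu(a)a$ and
\[\Omega=\{a_1\otimes\dots\otimes a_m:a_j\in\mathcal A\}.\]
There is a constant $C$ such that, for all large $m$, some $X\subseteq\Omega$ has the following properties.
\begin{enumerate}
\item[(a)] The point $o^{\otimes m}$ is in the convex hull of $X$.
\item[(b)] For every $I\subseteq X$ with $|I|\le D^me^{-C\log^2m}$, there is a tensor $V$ with $\|V\|\le1$ and $\ip Vx=1$ for all $x\in I$.
\end{enumerate}
\end{Th}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is \eqref{frenkel}. For the lower bound we may assume that $m$ is large. Work in the coordinates of \eqref{john}, and identify $A(S)$ with $\R^D$ by
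\[c-\ip w\cdot\ \longmapsto\ \frac1{\sqrt D}\left(c,\sqrt{D-1}\,w\right).\]
Let $\mathcal A$ consist of the effects $1-\ip w\cdot$ from a connected John measurement. These are unit vectors with the same first coordinate. Two of them are orthogonal exactly when $\ip w{w'}=-1/(D-1)$. By \eqref{john}, the hypotheses of Theorem~\ref{norming} hold, and $o$ is the constant function 1.

By (a), there are numbers $c_x\ge0$ such that $(c_xx)_{x\in X}$ is a partition of unity on $\Smax$. Let $n=\lfloor D^me^{-C\log^2m}\rfloor$. For $I\subseteq X$ with $|I|\le n$, take $V$ as in (b). Define a linear functional on $A(S)^{\otimes m}$ by
\[\omega_I(e_1\otimes\dots\otimes e_m)=e_1(0)\cdots e_m(0)-\ip V{e_1\otimes\dots\otimes e_m}.\]
If $e=c-\ip w\cdot$ is an effect, then $|w|\le c$ because $S$ contains the unit ball, and therefore $|e|\le c=e(0)$. So $\omega_I$ is nonnegative on products of effects. Its value at $1\otimes\dots\otimes1$ is at least $1-D^{-m/2}>0$. After normalization it is a state in $\Smax$, and it vanishes at every $x\in I$.

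Form the transition matrix of $(c_xx)_{x\in X}$ on all these states. In the column of $I$, all entries in the rows of $I$ are zero. The same must be true of every stochastic matrix that occurs with positive weight in a convex decomposition. Such a matrix cannot have all its nonzero rows in $I$. Hence $\signdim\Smax>n$.
\end{proof}

\section{Norming many product vectors at once}\label{euclid}

This section proves Theorem~\ref{norming}. We identify $\Omega$ with $\mathcal A^m$ and write $\mu$ also for the product measure on it. With $M=D^m$, we have
\begin{equation}\label{iso}
\sum_{x\in\Omega}\mu(x)xx^T=\one/M.
\end{equation}
The letter $C$ denotes constants depending only on $\mathcal A$ and $\mu$.

The tensor $V$ will be prescribed to first order at the points of $I$, like the dual certificates of super-resolution \cite{CF} and tensor decomposition \cite{TS}. The difficulty is that $X$ must have at least $M$ or so points, and that $I$ is an \emph{arbitrary} subset of nearly this size. The natural first approximation $\sum_{x\in I}x$ can then have an exponentially large norm. We argue by duality instead, and show that no linear dependence among product vectors can concentrate near $I$. For this we use Maurey's sampling argument, as in \cite{RV}, after projecting away a subspace of small dimension.

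\subsection{Fourth moments}

This is the only place where connectedness is needed.

\begin{Lemma}\label{fourth}
There are constants $\rho,\beta\in(0,1)$ with the following properties.
\begin{enumerate}
\item $\sum_a\mu(a)\ip ay^4\le\beta/D$ for every unit vector $y\in\R^D$. In particular, $\mu(x)\le\beta^m/M$ for all $x\in\Omega$.
\item If $T$ is positive semidefinite on $(\R^D)^{\otimes m}$ and $\tr T\le1$, then for every integer $\ell\ge0$,
\[\sum_x\mu(x)\ip x{Tx}^2\le\frac1M\left(\rho^\ell|T|^2+\frac{(mD)^\ell}M\right).\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Lambda$ send a real $D\times D$ matrix $T$ to the function $a\mapsto\sqrt D\ip a{Ta}$ in $L^2(\mu)$. It sends $\one/\sqrt D$ to the constant 1, traceless matrices to functions of mean zero, and antisymmetric matrices to zero. For symmetric $T$,
\[D\sum_a\mu(a)\ip a{Ta}^2\le D\sum_a\mu(a)|Ta|^2=|T|^2.\]
Equality requires every $a\in\mathcal A$ to be an eigenvector of $T$. Non-orthogonal eigenvectors have the same eigenvalue, and $\mathcal A$ spans $\R^D$, so $T$ is then scalar. By compactness, $\Lambda$ has norm at most $\sqrt\rho$ on traceless matrices, for some $\rho\in(0,1)$.

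(1) Apply this to $yy^T=\one/D+(yy^T-\one/D)$. We get the claim with $\beta=1/D+\rho(1-1/D)$. Taking $y=a$ gives $\mu(a)\le\beta/D$.

(2) Write $T=\sum_{J\subseteq[m]}T_J$, where $T_J$ is traceless in each tensor factor in $J$ and is the identity in the others. The $T_J$ are pairwise orthogonal, and so are their images under $\Lambda^{\otimes m}$. Therefore
\[M\sum_x\mu(x)\ip x{Tx}^2\le\sum_J\rho^{|J|}|T_J|^2.\]
The terms with $|J|\ge\ell$ contribute at most $\rho^\ell|T|^2$. The partial trace of $T$ over the factors outside $J$ has Frobenius norm at most 1, whence $|T_J|^2\le D^{|J|}/M$. So the terms with $|J|<\ell$ contribute at most $(mD)^\ell/M$.
\end{proof}

\subsection{A random code}

From now on, $m$ is large. Put
\begin{equation}\label{param}
N=m^2M,\quad\kappa=m^{-20},\quad\ell=\left\lceil\frac{85\log m}{\log(1/\rho)}\right\rceil,\quad n=\left\lfloor\frac{M\rho^\ell}{D(mD)^\ell}\right\rfloor.
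\end{equation}
Then $n\ge Me^{-C\log^2m}$. We shall prove (b) for $|I|\le n$.

Choose an $m^{-5}$-net of the unit sphere of $\R^D$ that contains $\mathcal A$ and the standard basis and has at most $m^C$ points. Let $Y$ be the set of $m$-fold tensor products of its points. Then $\log|Y|\le Cm\log m$. For every unit product vector $y$, there is a $y_0\in Y$ such that
\begin{equation}\label{net}
|\ip V{y-y_0}|\le m^{-4}\|V\|\quad\text{for all }V.
\end{equation}

Let $\alpha=(j,b)$ run over the $mD$ pairs where $j\in[m]$ and $b$ is a standard basis vector. For $x\in\Omega$, let $x^\alpha\in Y$ be $x$ with its $j$-th factor replaced by $b$. Define the \emph{neighbourhood} of $x$ by
\[B(x)=\{y\in Y:|\ip{x^\alpha}y|>\kappa\text{ for some }\alpha\}.\]
Lemma~\ref{fourth}(1) and Markov's inequality give
\begin{equation}\label{small}
\mu\{x:y\in B(x)\}\le mD\kappa^{-4}(\beta/D)^{m-1}\qquad(y\in Y).
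\end{equation}

No two vectors in $\mathcal A$ are parallel. So there is a $\gamma\in(0,1)$ such that any unit vector has inner product larger than $\gamma$, in absolute value, with at most one of them. If $y\in B(x)$, then $|\ip{x_j}{y_j}|>\gamma$ for all but at most $1+\log\kappa/\log\gamma$ indices $j$. Thus there is an integer $r\le C\log m$ such that $B(x)\cap B(x')=\emptyset$ whenever $x$ and $x'$ have Hamming distance larger than $r$.

Finally, we single out a small family of subsets of $\Omega$. For an integer $t$ with $m^{13}\le t\le n$, put
\begin{equation}\label{thetas}
\theta=m^{-7}/t,\qquad s=\lceil t/m^2\rceil.
\end{equation}
Choose $\alpha$, points $y_1,\dots,y_s\in Y$, signs $\varepsilon_1,\dots,\varepsilon_s$, and a subspace $F$ spanned by at most $s$ points of $Y$. Let $P_F$ be the orthogonal projection onto $F$, and let $Q=\one-P_F$. Put
\begin{gather}
\zeta(x)=\frac1s\sum_{i=1}^s\varepsilon_i\ip{x^\alpha}{Qy_i}\,1(y_i\notin B(x)),\label{zeta}\\
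G=\{x\in\Omega:|P_Fx^\alpha|\le\kappa,\ |\zeta(x)|\ge\theta/4\}.\label{test}
\end{gather}
We call any set of this form a \emph{$t$-test set}. Their number is at most
\[mD(|Y|+1)^s(2|Y|)^s\le\exp(Ct(\log m)/m).\]

\begin{Lemma}\label{code}
There is a set $X\subseteq\Omega$ such that
\begin{enumerate}
\item the neighbourhoods $B(x)$, $x\in X$, are pairwise disjoint;
\item $\sum_{x\in X}x^\alpha(x^\alpha)^T\le m^4\one$ for every $\alpha$;
\item $|X\cap G|\le4N\mu(G)+t/1000$ for every $t$ and every $t$-test set $G$;
\item $o^{\otimes m}$ is in the convex hull of $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Delta\le e^{C\log^2m}$ be the size of a Hamming ball of radius $r$ in $\Omega$. \emph{Mark} the points of $\Omega$ independently, each with probability $p=1/(2\Delta)$. Let $K$ be the set of marked points that have no other marked point within distance $r$. Each point belongs to $K$ with probability $q=p(1-p)^{\Delta-1}\ge p/2$. Independently of this, \emph{select} the points of $\Omega$ independently, the point $x$ with probability $N\mu(x)/q$. This is at most $m^2\beta^m/q<1$.

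Let $X$ be the set of selected points of $K$. Then (1) holds. We show that (2), (3) and (4) each hold with probability tending to 1. Note that $X$ is contained in the set $X^+$ of points that are both marked and selected. Points belong to $X^+$ independently, with probabilities at most $2N\mu(x)$.

(2) We have $\sum_x\mu(x)x^\alpha(x^\alpha)^T\le(D/M)\one$. By \eqref{chup}, the largest eigenvalue of $\sum_{x\in X^+}x^\alpha(x^\alpha)^T$ has expectation at most $Cm^2$. Apply Markov's inequality and sum over $\alpha$. In the same way,
\begin{equation}\label{frame}
\E\lambda_{\max}\Big(\sum_{x\in X^+}xx^T\Big)\le Cm^2.
\end{equation}

(3) We have $\E\exp|X^+\cap G|\le\exp(4N\mu(G))$. So the inequality fails for a given $G$ with probability at most $e^{-t/1000}$. Sum over all test sets and all $t\ge m^{13}$.

(4) Let $W$ run over the tensors with $\sum_x\mu(x)|\ip Wx|\le1$. For independent bounded random variables $\eta_x\ge0$, we claim that
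\begin{equation}\label{sym}
\E\sup_W\Big|\sum_x(\eta_x-\E\eta_x)\ip Wx_+\Big|\le CM\sqrt m\;\E\max_{x'\in\Omega}\Big(\sum_x\eta_x^2\ip x{x'}^2\Big)^{1/2}.
\end{equation}
By symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT}, the left hand side is at most $4\,\E\sup_W|\sum_x\varepsilon_x\eta_x\ip Wx|$, where the $\varepsilon_x$ are independent random signs. By \eqref{iso}, we have $W=M\sum_{x'}\mu(x')\ip W{x'}x'$. So this supremum is at most $M\max_{x'}|\sum_x\varepsilon_x\eta_x\ip x{x'}|$. Given $\eta$, these are at most $e^{Cm}$ subgaussian sums, and \eqref{sym} follows.

We use \eqref{sym} twice. First take $\eta_x=\mu(x)1(x\in K)/q$, whose mean is $\mu(x)$. Colour $\Omega$ with $\Delta^2$ colours so that points of the same colour are at distance larger than $2r$. Within one colour class the $\eta_x$ are independent, and
\[\sum_x\eta_x^2\ip x{x'}^2\le\beta^m/(qM)^2\]
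by Lemma~\ref{fourth}(1) and \eqref{iso}. Summed over the classes, the bounds \eqref{sym} give $C\Delta^2\sqrt m\,\beta^{m/2}/q$, which tends to zero.

Next condition on $K$, and take $\eta_x=1(x\in X)/N$, whose conditional mean is $\mu(x)1(x\in K)/q$. By \eqref{frame}, the bound \eqref{sym}, averaged over $K$, is at most $CM\sqrt m\cdot m/N=Cm^{-1/2}$. Altogether,
\begin{equation}\label{unif}
\E\sup_W\Big|\frac1N\sum_{x\in X}\ip Wx_+-\sum_x\mu(x)\ip Wx_+\Big|\longrightarrow0.
\end{equation}

Suppose that (4) fails. The set $\Omega$ lies in a hyperplane missing the origin, so some $W$ has $\ip Wx\le0$ on $X$ and $\ip W{o^{\otimes m}}>0$. Normalize it so that $\sum_x\mu(x)|\ip Wx|=1$. Then the first sum in \eqref{unif} is zero and the second exceeds $1/2$. This event has probability tending to zero.
\end{proof}

We fix such an $X$. It has property (a) of Theorem~\ref{norming}.

\subsection{Linear dependences}

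The next lemma is the heart of the proof.

\begin{Lemma}\label{dependence}
Let $h:Y\to\R$ satisfy $\sum_y|h(y)|=1$ and $\sum_yh(y)y=0$. Fix $\alpha$, and put
\[\xi(x)=\sum_{y\in B(x)}h(y)\ip{x^\alpha}y.\]
Then $\sum_{x\in I}|\xi(x)|\le m^{-5}$ for every $I\subseteq X$ with $|I|\le n$.
\end{Lemma}

\begin{proof}
It suffices to show that, for each $t\le n$, the $t$-th largest value of $|\xi|$ on $X$ is at most $\theta=m^{-7}/t$. Indeed, $m^{-7}(1+\log n)\le m^{-5}$. So suppose that $|\xi|>\theta$ at $t$ points of $X$. Since $h$ is a linear dependence, $-\xi(x)$ is the corresponding sum over $y\notin B(x)$. Hence $|\xi|\le\kappa$, and $t\ge m^{13}$. Let $s$ be as in \eqref{thetas}. We shall find a $t$-test set that violates Lemma~\ref{code}(3).

\medskip\noindent
\emph{Step 1: removing a subspace.} Put $s_1=\lfloor t\kappa^2m^{-5}\rfloor\le s$. For a subspace $F$, write $Q=\one-P_F$ and
\[T=\sum_y|h(y)|\,(Qy)(Qy)^T.\]
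We claim that some $F$ spanned by at most $s_1$ points of $Y$ satisfies
\begin{equation}\label{Tsmall}
|T|^2\le\frac1{s_1+1}\le\frac{m^5}{t\kappa^2}.
\end{equation}
Start with $F=0$, for which $\tr T=1$. Since $\sum_y|h(y)|\ip{Qy}{TQy}=|T|^2$, some $y$ has $\ip{Qy}{TQy}\ge|T|^2$. As $|Qy|\le1$, adding this $y$ to $F$ lowers $\tr T$ by at least $|T|^2$. If \eqref{Tsmall} failed $s_1+1$ times in a row, the trace would become negative. This proves the claim, and we fix such an $F$.

Put $v(x)=\ip{x^\alpha}{Tx^\alpha}$. This is the quadratic form of a compression of $T$ to $m-1$ tensor factors. We apply \eqref{iso} and Lemma~\ref{fourth}(2) with $m-1$ in place of $m$. By \eqref{param}, we have $\rho^\ell\le\kappa^4m^{-5}$ and $D(mD)^\ell/M\le\rho^\ell/n\le\kappa^2/t$. Together with \eqref{Tsmall}, this gives
\begin{equation}\label{vmoments}
\sum_x\mu(x)v(x)\le\frac DM,\qquad\sum_x\mu(x)v(x)^2\le\frac{2D\kappa^2}{Mt}.
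\end{equation}

The vectors $Qy$ satisfy the same linear dependence as the vectors $y$. So we may put
\[\xi'(x)=\sum_{y\in B(x)}h(y)\ip{x^\alpha}{Qy}=-\sum_{y\notin B(x)}h(y)\ip{x^\alpha}{Qy}.\]
Write $H(x)=\sum_{y\in B(x)}|h(y)|$. Then $|\xi'(x)|\le H(x)$ and $|\xi'(x)-\xi(x)|\le|P_Fx^\alpha|H(x)$.

By Lemma~\ref{code}(1), at most $t/4$ points of $X$ have $H(x)>4/t$. By Lemma~\ref{code}(2), at most $m^4s_1/\kappa^2\le t/4$ points of $X$ have $|P_Fx^\alpha|>\kappa$. Also, $4\kappa/t\le\theta/2$. Therefore at least $t/2$ points of $X$ satisfy
\begin{equation}\label{good}
|P_Fx^\alpha|\le\kappa\quad\text{and}\quad|\xi'(x)|\ge\theta/2.
\end{equation}

\medskip\noindent
\emph{Step 2: sampling.} Draw $y_1,\dots,y_s$ independently from the distribution $|h|$, and put $\varepsilon_i=-\sgn h(y_i)$. Define $\zeta$ and $G$ by \eqref{zeta} and \eqref{test}. For the rest of the proof, probabilities and expectations refer to this sample.

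We have $\E\zeta(x)=\xi'(x)$, and the variance $b(x)$ of $\zeta(x)$ is at most $v(x)/s$. If $|P_Fx^\alpha|\le\kappa$, then $|\ip{x^\alpha}{Qy}|\le2\kappa$ for all $y\notin B(x)$. In that case, $\zeta(x)-\xi'(x)$ is a sum of $s$ independent centred terms bounded by $4\kappa/s\le\theta$, whence
\begin{equation}\label{m4}
\E(\zeta(x)-\xi'(x))^4\le3b(x)^2+(4\kappa/s)^2b(x).
\end{equation}

Let $x$ satisfy \eqref{good}, and put $A=\E\zeta(x)^2=\xi'(x)^2+b(x)\ge\theta^2/4$. By \eqref{m4},
\[\E\zeta(x)^4\le8\left(\xi'(x)^4+3b(x)^2+\theta^2b(x)\right)\le56A^2.\]
The Paley--Zygmund inequality gives $\PP(\zeta(x)^2\ge A/4)\ge9/(16\cdot56)>1/100$. So $x\in G$ with probability at least $1/100$, and
\begin{equation}\label{many}
\E|X\cap G|\ge t/200.
\end{equation}

\medskip\noindent
\emph{Step 3: the test set is small.} If $x\in G$, then $|\xi'(x)|\ge\theta/8$ or $|\zeta(x)-\xi'(x)|\ge\theta/8$. By \eqref{small}, the set where the first alternative holds has measure at most
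\[\frac8\theta\sum_x\mu(x)H(x)\le Cm^{88}\beta^m\,\frac tM.\]
By \eqref{m4} and \eqref{vmoments}, the points of $G$ where the second one holds have expected measure at most
\[\left(\frac8\theta\right)^4\sum_x\mu(x)\left(\frac{3v(x)^2}{s^2}+\frac{16\kappa^2v(x)}{s^3}\right)\le Cm^{28}t^4\cdot\frac{\kappa^2m^6}{Mt^3}=Cm^{-6}\,\frac tM.\]
Hence $N\,\E\mu(G)\le Cm^{-4}t$. Every realization of $G$ is a $t$-test set. Taking expectations in Lemma~\ref{code}(3), we get $\E|X\cap G|\le Cm^{-4}t+t/1000$. This contradicts \eqref{many} for large $m$.
\end{proof}

\subsection{Interpolation}

For $x\in\Omega$, let $L_x$ be the span of the vectors $x^\alpha$, and let $P_x$ be the orthogonal projection onto $L_x$. Write $x[j,u]$ for $x$ with its $j$-th factor replaced by $u$. Every $z\in L_x$ is an orthogonal sum
\[z=\lambda x+\sum_jx[j,\tau_j],\qquad\tau_j\perp x_j.\]
This has two consequences. First, $z=\sum_jx[j,\tau_j+\lambda x_j/m]$ is a combination of the $x^\alpha$ with coefficients at most $|z|$ in absolute value. Second,
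\begin{equation}\label{jet}
|z|^2\le m\lambda^2+\sum_j|\tau_j|^2=\sum_\alpha\ip z{x^\alpha}^2.
\end{equation}

Fix $I\subseteq X$ with $|I|\le n$, and put $\delta=D^{3/2}m^{-7/2}$. Given a family $z=(z_x)_{x\in I}$ with $z_x\in L_x$, define $f_z:Y\to\R$ as follows. If $y\in B(x)$ with $x\in I$, then $f_z(y)=\ip{z_x}y$. Otherwise, $f_z(y)=0$. This is well defined by Lemma~\ref{code}(1). Let $f$ be the function belonging to the family $z_x=x$.

\begin{Lemma}\label{interp}
There is a tensor $V$ such that $P_xV=x$ for all $x\in I$, and $|\ip Vy-f(y)|\le4\delta$ for all $y\in Y$.
\end{Lemma}

\begin{proof}
Let $z$ be a family with $|z_x|\le1$ for all $x$. By linear programming duality,
\[\min_U\max_{y\in Y}|\ip Uy-f_z(y)|=\max\Big\{\sum_yh(y)f_z(y):\sum_y|h(y)|\le1,\ \sum_yh(y)y=0\Big\}.\]
Expand each $z_x$ in the vectors $x^\alpha$, and apply Lemma~\ref{dependence} to each $\alpha$. The right hand side is then at most $Dm^{-4}\le\delta$.

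Let $U$ be a minimizer. Then $|\ip Uy|\le2$ on $Y$. Since $x^\alpha\in B(x)$, we also have $|\ip{U-z_x}{x^\alpha}|\le Dm^{-4}$ for all $\alpha$. By \eqref{jet}, it follows that $|z_x-P_xU|\le\delta$.

Start with $z_x=x$, and repeat this construction, suitably rescaled, for the residuals $z_x-P_xU$. We obtain tensors $U_0,U_1,\dots$ such that $|\ip{U_k}y|\le2\delta^k$ on $Y$, and the residuals tend to zero. Their sum $V$ converges because $Y$ spans the space, and $P_xV=x$ for all $x\in I$. On $Y$, it differs from $f$ by at most $\delta+2\delta/(1-\delta)\le4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norming}]
Take $V$ from Lemma~\ref{interp}. Since $x\in L_x$, we have $\ip Vx=1$ for $x\in I$. It remains to show that $\|V\|\le1$.

By \eqref{net}, we have $\|V\|\le2$. Put $\eta=5\delta$. For a unit product vector $y$, choose $y_0$ as in \eqref{net}. If $y_0\in B(x)$ for some $x\in I$, then
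\begin{equation}\label{local}
|\ip Vy-\ip xy|\le\eta.
\end{equation}
Otherwise, $|\ip Vy|\le\eta$. If $x\in I$ and $\ip xy\ge1/2$, then \eqref{local} holds for this $x$, because $|\ip x{y_0}|\le\sqrt D\kappa$ for $y_0\notin B(x)$.

Suppose that $\ip Vy>1$. Then $\ip xy>1-\eta$ for some $x\in I$, and $y\ne x$. After changing the signs of an even number of factors of $y$, we may assume that all $\ip{x_j}{y_j}$ are positive. So $y=y(u_0)$ for some $u_0>0$, where
\[y(u)=\bigotimes_{j=1}^m\big(x_j\cos(u\vartheta_j)+\tau_j\sin(u\vartheta_j)\big).\]
Here $\tau_j\perp x_j$ are unit vectors, $\sum\vartheta_j^2=1$, and $0\le u_0\vartheta_j<\pi/2$. From
\[1-\eta<\prod_j\cos(u_0\vartheta_j)\le e^{-u_0^2/2}\]
we get $u_0^2\le4\eta$. Put $u_1=m^{-3/2}/10$. For large $m$ we have $\eta\le u_1^2/10$, so $u_0<u_1$.

Consider $\varphi(u)=\ip V{y(u)}$. We have $\varphi(0)=1$. Also $\varphi'(0)=0$, since $y'(0)$ lies in $L_x$ and is orthogonal to $x=P_xV$. Moreover, $|\varphi'''|\le\|V\|(\sum\vartheta_j)^3\le2m^{3/2}$. By Taylor's formula,
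\begin{equation}\label{taylor}
\left|\varphi(u)-1-\varphi''(0)u^2/2\right|\le u^2/30\qquad(0\le u\le u_1).
\end{equation}
We have $1/2\le\ip x{y(u_1)}\le1-u_1^2/3$. So \eqref{local} gives $\varphi(u_1)\le1-u_1^2/3+u_1^2/10$, and \eqref{taylor} at $u_1$ gives $\varphi''(0)/2\le-1/5$. Now \eqref{taylor} at $u_0$ yields
\[\ip Vy=\varphi(u_0)\le1-u_0^2/5+u_0^2/30<1,\]
a contradiction.
\end{proof}

\section{Future research}\label{future}

Theorem~\ref{main} is about exact simulation. If an error $\epsilon$ in total variation is allowed, then about $\nu^m\log(1/\epsilon)$ messages suffice for either tensor power. This follows from Proposition~\ref{stor} by rejection sampling with the variables $Z_t$ of Lemma~\ref{sample}. So the gap between \eqref{limmin} and \eqref{limmax} concerns events of zero or doubly exponentially small probability.

Our proof needs a very large $m$, and it says nothing about two copies. Does the maximal tensor product of two quantum systems already violate the no-hypersignalling principle? In the other direction, Theorem~\ref{minthm} leaves room for a polynomial violation by the minimal tensor product. Is the signalling dimension of the separable states of $m$ systems of level $d$ exactly $d^m$?

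Finally, we have not determined the growth of $\signdim\Smax$ for bodies that are not well connected. For a simplex, \eqref{limmax} is trivially true. A triangle with slightly truncated corners is the first open case. Does \eqref{limmax} hold for every convex body?

\begin{thebibliography}{99}

\bibitem{AM} G.\ Aubrun and A.\ M\"uller-Hermes: Asymptotic tensor powers of Banach spaces, arXiv:2110.12828.

\bibitem{Ball} K.\ Ball: An elementary introduction to modern convex geometry, in: Flavors of Geometry, Cambridge University Press, 1997, 1--58.

\bibitem{Bar} J.\ Barrett: Information processing in generalized probabilistic theories, Phys.\ Rev.\ A 75 (2007), 032304.

\bibitem{BF} T.\ Bencze and P.\ E.\ Frenkel: On the signaling dimension of the cross-polytope, arXiv:2610.05924.

\bibitem{CF} E.\ J.\ Cand\`es and C.\ Fernandez-Granda: Towards a mathematical theory of super-resolution, Comm.\ Pure Appl.\ Math.\ 67 (2014), 906--956.

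\bibitem{CGDJ} E.\ Chitambar, I.\ George, B.\ Doolittle and M.\ Junge: The communication value of a quantum channel, IEEE Trans.\ Inform.\ Theory 69 (2023), 1660--1679.

\bibitem{CLMW} T.\ S.\ Cubitt, D.\ Leung, W.\ Matthews and A.\ Winter: Zero-error channel capacity and simulation assisted by non-local correlations, IEEE Trans.\ Inform.\ Theory 57 (2011), 5509--5523.

\bibitem{A} M.\ Dall'Arno, S.\ Brandsen, A.\ Tosini, F.\ Buscemi and V.\ Vedral: No-hypersignaling principle, Phys.\ Rev.\ Lett.\ 119 (2017), 020401.

\bibitem{ATB} M.\ Dall'Arno, A.\ Tosini and F.\ Buscemi: The signaling dimension in generalized probabilistic theories, Quantum Inf.\ Comput.\ 24 (2024), 411--424.

\bibitem{DC} B.\ Doolittle and E.\ Chitambar: Certifying the classical simulation cost of a quantum channel, Phys.\ Rev.\ Research 3 (2021), 043073.

\bibitem{F} P.\ E.\ Frenkel: Classical simulations of communication channels, Quantum 6 (2022), 751.

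\bibitem{FW} P.\ E.\ Frenkel and M.\ Weiner: Classical information storage in an $n$-level quantum system, Comm.\ Math.\ Phys.\ 340 (2015), 563--574.

\bibitem{KD} S.\ Kai and M.\ Dall'Arno: The signaling dimension of two-dimensional and polytopic systems, Quantum Inf.\ Comput.\ 24 (2024), 932--944.

\bibitem{LT} M.\ Ledoux and M.\ Talagrand: Probability in Banach Spaces, Springer, 1991.

\bibitem{LP} L.\ Lov\'asz and M.\ D.\ Plummer: Matching Theory, North-Holland, 1986.

\bibitem{MK} K.\ Matsumoto and G.\ Kimura: Information-induced asymmetry of state space in view of general probabilistic theories, arXiv:1802.01162.

\bibitem{P} R.\ K.\ Patra et al.: Principle of information causality rationalizes quantum composition, Phys.\ Rev.\ Lett.\ 130 (2023), 110202.

\bibitem{RV} M.\ Rudelson and R.\ Vershynin: On sparse reconstruction from Fourier and Gaussian measurements, Comm.\ Pure Appl.\ Math.\ 61 (2008), 1025--1045.

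\bibitem{TS} G.\ Tang and P.\ Shah: Guaranteed tensor decomposition: a moment approach, Proc.\ 32nd International Conference on Machine Learning, 2015.

\bibitem{T} J.\ A.\ Tropp: An introduction to matrix concentration inequalities, Found.\ Trends Mach.\ Learn.\ 8 (2015), 1--230.

\end{thebibliography}
\end{document}
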